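\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\fr}{\tfrac}

\title{Homometric subsets of $\Z_n$ with cardinality 5:\\
a proof by reduction modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erickson and Jones showed that the nontrivial homometry classes of
5-element subsets of $\Z_n$ form seven families, and found their generating
function. Their proof depends on a computer search through about 18 million
linear systems. We give an elementary proof of both results, for all $n$, that
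uses no computer. The starting point is that five elements of $\F_p$, for
$p\ge 7$, are determined by their differences up to translation and
reflection.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Phase retrieval and homometric bracelets}

A diffraction experiment on a periodic crystal records the differences between
the positions of its atoms, and these need not determine the
positions~\cite{Pat}. In the simplest model the atoms form a subset of $\Z_n$.
Two subsets are \emph{congruent} if a translation or reflection takes one to
the other, and a congruence class is a \emph{bracelet}. Two subsets, or their
bracelets, are \emph{homometric} if their multisets of differences agree. A
\emph{homometry class} of bracelets is \emph{nontrivial} if it has at least two
members. Rosenblatt and Berman determined these classes for four
points~\cite[Thm.~3.9]{Ros}, and Erickson and Jones~\cite{EJ} did so for five.

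To state the five-point result, identify $\Z_n$ with the multiples of $1/n$ in
$\T\coloneqq\mathbb{Q}/\Z$. Write $\T_n$ for this subgroup, and put
\begin{align*}
A_u(a)&=\{0,\,u,\,\fr12-u,\,a,\,a+\fr12\}, &
B_c(a)&=\{0,\,\pm c,\,a\pm c\},\\
C(a)&=\{0,\,\pm\fr13,\,a,\,a+\fr16\}, &
D(a)&=\{-a,\,a\pm\fr16,\,\fr16,\,\fr13\},\\
F(a)&=\{0,\,\fr18,\,\fr12,\,a,\,a+\fr14\}, &
G_c&=\{0,\,\fr14,\,2c,\,c-\fr14,\,\fr14-c\},\\
&& G'_c&=\{0,\,\fr14,\,c,\,2c-\fr14,\,-c-\fr14\}.
\end{align*}
An \emph{entry} of Table~\ref{tab} is a row together with a choice of its
parameters.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|c|}
\hline
Type & Bracelets & Parameters & $N$\\ \hline
$\ty A$ & $A_u(t),\ A_u(-t)$ &
 $0<t,u<\fr14$, \ $t\ne u$, \ and $t=\fr1{12}$ if $u=\fr16$ & 2\\
$\ty B$ & $B_{1/5}(t),\ B_{2/5}(t)$ &
 $0<t<\fr12$ and $t\notin\T_{10}$, \ or $t=\fr12$ & 5\\
$\ty C$ & $C(t),\ C(-t)$ & $0<t\le\fr1{12}$ & 6\\
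$\ty D$ & $D(t),\ D(-t)$ & $0<t<\fr14$ and $t\notin\T_{12}$ & 6\\
$\ty E$ & $A_{1/6}(t),\ A_{1/6}(-t),\ A_{1/6}(\fr16-t)$ & $0<t<\fr1{12}$ & 6\\
$\ty F$ & $F(t),\ F(-t)$ & $0<t<\fr12$ and $t\notin\T_8$ & 8\\
$\ty G$ & $G_c,\ G'_c$ & $c\in\T_5\setminus\{0\}$ & 20\\ \hline
\end{tabular}
\medskip
\caption{The seven types of Erickson and Jones.}
\label{tab}
\end{table}

\begin{thm*}[Classification; Theorem~\ref{thm:main} below]
The nontrivial homometry classes of 5-element subsets of $\Z_n$ are the
entries of Table~\ref{tab} with $N\mid n$ and with $t,u\in\T_n$. Each class
appears once.
\end{thm*}

The generating function for the number of classes follows by counting
parameters (Theorem~\ref{thm:gf}).

\subsection*{The method}

The proof in~\cite{EJ} sorts pentagons by the position of the center of the
circle. A computer then examines all $10!$ matchings of the distances in each
of five cases, and the 22 surviving solution sets are assembled into families.

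We reduce modulo a divisor of $n$ instead. The distances then fall into small
groups according to their residues, and homometry can be tested one group at a
time. Often it is enough to compare the sums of the groups. For a prime
$p\ge7$, power sums show that the two reduced sets are congruent, because the
relevant coefficients have no prime factor larger than~5. Apart from Types
$\ty B$ and $\ty G$, we find that one set always arises from the other by
translating one or two points. That situation is governed by a single
factorization in the group ring.

\subsection*{Overview of the paper}

Section~\ref{sec:families} checks that the entries of the table are homometric
and distinct. Section~\ref{sec:slides} classifies the pairs that have one of a
few special shapes. Section~\ref{sec:reduction} shows that every pair has such
a shape or is of Type~$\ty G$. The two main theorems are deduced in
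Section~\ref{sec:main}, and Section~\ref{sec:open} poses a problem.

\subsection*{Earlier work}

The theorems, the seven families, and the idea of working on the circle are
due to Erickson and Jones~\cite{EJ}, who credit Jedrzejewski with an
independent classification of the triples. We use none of their results, but
the first half of Step~6 in Lemma~\ref{lem:odd} adapts a rearrangement
argument from the proof of \cite[Lemma~2.4]{EJ}.
Methawisal~\cite{Met}, taking the classification as given, determined the
action of the units of $\Z_n$ on it. Symmetries equivalent to~\eqref{sym}, and
the distances in Type~$\ty G$, are recorded there.

The treatment of homometry in a group ring comes from Rosenblatt and
Seymour~\cite{RS,Ros}. The calculation in Lemma~\ref{lem:waring} is a fragment
of Waring's equation of squared differences for the quintic; see
Cayley~\cite{Cay}. Recovering a multiset through power sums is the method that
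Selfridge and Straus~\cite{SS} used for pairwise sums.

\section{Homometry on the circle and the seven families}
\label{sec:families}

We write $X\cong Y$ for congruence in $\T$, and regard a \emph{distance} as a
difference up to sign. Points at distance $\fr12$ are \emph{antipodal}. A
\emph{strict pair} consists of two homometric, noncongruent 5-element subsets
of $\T$. It is \emph{of Type} $\ty A,\dots,\ty G$ if both of its bracelets
belong to one entry of that type.

A finite multiset $S$ is identified with $\sum_{x\in S}g^x$ in the group ring
$\Z[\T]$, and $S^*$ denotes $\sum_{x\in S}g^{-x}$. Thus $X$ and $Y$ are
homometric exactly when $XX^*=YY^*$. An element $\Phi$ is \emph{$w$-periodic}
if $(g^w-1)\Phi=0$. In that case the points at which $\Phi$ is positive form a
union of cosets of $\langle w\rangle$.

A triangle with sides $u,v$ at some vertex is congruent to $\{0,u,v\}$ or
$\{0,u,-v\}$, and its third side is $u-v$ or $u+v$ accordingly. These are the
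same distance only if $2u=0$ or $2v=0$, and then the two triangles are
congruent by a map fixing $0$. Hence \emph{a triangle is determined by its
sides}, together with the vertex at which two given sides meet.

The distances in the families are as follows, where $c\in\T_5\setminus\{0\}$:
\begin{equation}\label{lists}
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll}
A_u(a): & \fr12,\ u,\ \fr12-u,\ \fr12-2u,\ \ \{a,a\pm u\}+\T_2;\\
B_c(a): & \fr15,\ \fr15,\ \fr25,\ \fr25,\ a,\ \ a+\T_5;\\
C(a): & \fr13,\ \fr13,\ \fr13,\ \fr16,\ \ a+\T_6;\\
D(a): & \fr16,\ \fr13,\ 2a\pm\fr16,\ \ a+\T_6;\\
F(a): & \fr12,\ \fr14,\ \fr18,\ \fr38,\ a,\ a+\fr12,\ a\pm\fr18,\ a\pm\fr14.
\end{array}
\end{equation}
We also have the symmetries
\begin{equation}\label{sym}
\begin{gathered}
A_u(a)=A_u(a+\fr12)=A_{1/2-u}(a)\cong A_{-u}(-a),\qquad
A_{1/6}(a)\cong A_{1/6}(\fr13-a),\\
B_c(a)=B_{-c}(a)\cong B_c(-a),\qquad
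C(a)\cong C(a+\fr13)\cong C(\fr16-a),\qquad D(a)\cong D(\fr12-a).
\end{gathered}
\end{equation}
In particular, for $0<t\le\fr1{12}$ the sets $A_{1/6}(a)$ with
$a\in\pm t+\T_6$ represent exactly the bracelets of one entry. This entry has
Type~$\ty E$ if $t<\fr1{12}$, and Type~$\ty A$ if $t=\fr1{12}$.

\begin{lemma}\label{lem:table}
Each entry of Table~\ref{tab} consists of homometric 5-element sets. No
bracelet is listed twice in the table.
\end{lemma}

\begin{proof}
In units of $\fr1{20}$ we have $G_{1/5}=\{0,1,5,8,19\}$ and
$G'_{1/5}=\{0,3,4,5,11\}$. Both have distances $1,1,2,3,\dots,9$, and their
largest gaps differ. Multiplication by the units $17,13,9$ gives the other
three entries of Type~$\ty G$, whose repeated distances are $3,7,9$. So these
eight bracelets are distinct.

For the other types, \eqref{lists} shows that the five points are distinct and
that each entry is homometric. It also shows that there is exactly one
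antipodal pair in Types $\ty A,\ty E,\ty F$, that there are two in
$B_c(\fr12)$, and that there are none otherwise.

Removing the antipodal pair from $A_u(a)$ leaves a triangle whose longest side
$\fr12-u$ determines $u$. This triangle is scalene, and so has no symmetry,
unless $u=\fr16$, when its only symmetry is $x\mapsto\fr13-x$. Hence the
bracelet determines $a$ modulo $\fr12$, up to that symmetry. Removing the
antipodal pair from $F(a)$ leaves a triangle with one side $\fr14$ and two
sides outside $\T_8$, which cannot happen for $A_u(a)$. The set $F(a)$ meets
two cosets of $\T_8$, and its larger part is scalene, so it determines~$a$.

Among the remaining types, only $\ty C$ and $\ty D$ have both distances
$\fr16$ and $\fr13$, and of these only $\ty C$ contains an equilateral
triangle. In $C(a)$ with $|a|\le\fr1{12}$, the midpoint of the other two points
is at distance $a+\fr1{12}$ from that triangle. In $D(a)$ with $|a|<\fr14$, the
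unique pairs at distances $\fr16$ and $\fr13$ have midpoints $\fr14-a$ apart.
So in both cases $a$ is determined. Finally, $B_c(a)$ meets two cosets of
$\T_5$, whereas $G_c$ and $G'_c$ meet three. Its larger part $\{0,\pm c\}$
determines $\pm c$ and has only the symmetry $x\mapsto-x$, so $\pm a$ is
determined too.
\end{proof}

\section{Slides and cuts}
\label{sec:slides}

Throughout this section $X,Y$ is a strict pair. We freely interchange $X$ and
$Y$, or replace either by a congruent set.

\begin{dfn}
Suppose $X=P\sqcup Q$ and $Y=P'\sqcup Q'$ with $|Q|=|Q'|\in\{1,2\}$. These
decompositions form a \emph{slide} if $P\cong P'$ and $Q\cong Q'$. They form a
\emph{cut} if the multiset of distances between $P$ and $Q$ equals the one
between $P'$ and $Q'$.
\end{dfn}

A set with one or two points is symmetric. After a choice of origin, a slide
therefore takes the form $X=P\sqcup(R+k)$, $Y=P\sqcup(R-k)$ with $R=-R$.
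Expanding $XX^*=YY^*$ gives
\begin{equation}\label{slide}
(P-P^*)\,(g^k-g^{-k})\,R=0.
\end{equation}
Since $X\not\cong Y$, we have $P\neq-P$ and $2k\ne0$. For any set $S$, the
element $S-S^*$ is positive exactly on $S^+\coloneqq\{x\in S:-x\notin S\}$, and
$S\setminus S^+$ is symmetric.

\subsection*{Antipodal pairs}

\begin{lemma}\label{lem:anti}
If $X$ contains an antipodal pair, then $X,Y$ is of Type $\ty A$, $\ty B$,
$\ty E$, or $\ty F$.
\end{lemma}

\begin{proof}
\textbf{Two antipodal pairs.}
Here $X$ is determined up to congruence by the multiset $2X$, which we may
write as $\{0,0,a,a,b\}$. Likewise $2Y=\{0,0,a',a',b'\}$. The distances
$a,a,b,b-a$ agree with $a',a',b',b'-a'$. If $a=\pm a'$, then $2X\cong2Y$,
because a triangle is determined by its sides. So $a\ne\pm a'$, and both $b$
and $b-a$ equal $\pm a'$. Hence $a=2b=\pm2a'$, and in the same way
$a'=2b'=\pm2a$. As $3a=0$ would give $a=\pm a'$, we get $5a=0$. Thus
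$2X\cong\{0,\pm b,\pm b\}$ and $2Y\cong\{0,\pm2b,\pm2b\}$ with $b\in\T_5$. This
is Type~$\ty B$ with $t=\fr12$.

\textbf{One antipodal pair.}
Write $X=\T_2\sqcup U$ and $Y=\T_2\sqcup V$. Every term of $XX^*-YY^*$ that
involves $\T_2$ is $\fr12$-periodic, so $UU^*-VV^*$ is too. This means that the
sides of $U$ and of $V$, taken in $(0,\fr12)$, agree after we delete every
$\fr14$ and all pairs $d,\fr12-d$.

What is left determines the sides. Indeed, a triangle with no side $\fr12$ has
at most one side $\fr14$, and if it has sides $d<\fr14$ and $\fr12-d$, then its
third side is $\fr12-2d$. So if two sides are left, the third is $\fr14$. If at
most one is left, it determines $d$, with $d=\fr18$ when none is left. Hence
$U\cong V$, and we have a slide
\[
X=P\sqcup\{k,k+\fr12\},\qquad Y=P\sqcup\{-k,\fr12-k\}.
\]
Here $4k\ne0$, and the origin may still be moved by any multiple of $\fr14$.
The set $S=2P$ has three points. Applying $g^x\mapsto g^{2x}$ to~\eqref{slide}
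shows that $S-S^*$ is $4k$-periodic, so $S^+$ is empty or is a single coset of
$\langle 4k\rangle$. There are three cases.

\begin{itemize}
\item $S^+=\varnothing$. Move the origin so that $P=\{0,u,-u\}$ or
$\{0,u,\fr12-u\}$. The first is excluded, so the pair is $A_u(\pm k)$.
By~\eqref{sym} it equals $A_u(\pm t)$ with $t,u\in[0,\fr14]$. The values $t=0$,
$t=u$, $u=0$, $u=\fr14$ give a repeated point, and $t=\fr14$ gives $X\cong Y$.
This is Type $\ty A$ or $\ty E$.

\item $|S^+|=2$. Then $4k=\fr12$, and the third point of $S$ lies in $\T_2$. We
may take $P=\{0,b,b+\fr14\}$ and $k=-\fr18$. With $t=b+\fr18$ we find
$X+\fr18=F(t)$ and $\fr18-Y=F(-t)$. We may assume $0\le t\le\fr12$, and
$t\in\T_8$ would give a repeated point or a second antipodal pair. This is
Type~$\ty F$.

\item $|S^+|=3$. Then $2k\in\T_6$, and $P$ is equilateral or congruent to
$\{0,\fr16,\fr13\}$. In the first case $X$ is a translate of $Y$. In the second
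the pair is $A_{1/6}(a),A_{1/6}(a')$ with $a-a'\in\T_6$, which is of Type
$\ty A$ or $\ty E$.\qedhere
\end{itemize}
\end{proof}

For the rest of this section, assume that $X$ and $Y$ have \emph{no antipodal
pair}.

\subsection*{Slides}

\begin{lemma}\label{lem:slide}
If $X,Y$ admits a slide, then it is of Type $\ty C$ or $\ty D$.
\end{lemma}

\begin{proof}
Suppose first that each set consists of an equilateral triangle and two points
at distance $\fr16$. By~\eqref{sym} the pair is $C(a),C(a')$ with
$|a|,|a'|\le\fr1{12}$, and \eqref{lists} gives $|a|=|a'|$. So such a pair is of
Type~$\ty C$.

\textbf{One point slides.}
Here $R=\{0\}$, so $P^+$ is a nonempty union of cosets of $\langle 2k\rangle$.
It has at most four points and no antipodal pair. Thus $2k$ has order 3 and
$P^+$ is equilateral. The fourth point of $P$ lies in $\T_2$, and we may take
it to be $0$. If $k=\pm\fr13$, then $Y=X-k$. So $k=\pm\fr16$, which gives
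Type~$\ty C$.

\textbf{Two points slide.}
Write $R=\{\pm\ell/2\}$ with $0<\ell<\fr12$, and put $w=2k$ and
$f(j)=\sum_{x\in P}\sin 2\pi jx$. Substituting $e^{2\pi ijx}$ for $g^x$
in~\eqref{slide} gives
\begin{equation}\label{fj}
f(j)=0\quad\text{unless}\quad jw=0\ \text{ or }\ j\ell=\fr12\ \text{ in }\T.
\end{equation}
In particular $f(1)=0$, so the sines $s_1,s_2,s_3$ of the three points of $P$
have sum zero. The formulas for $\sin3\theta$ and $\sin5\theta$ now give
\[
f(3)=-12\,s_1s_2s_3,\qquad
f(5)=-20\,s_1s_2s_3\,\bigl(4(s_1s_2+s_1s_3+s_2s_3)+3\bigr).
\]
If one sine vanished, the other two would be opposite, and $P$ would be
symmetric or contain an antipodal pair. Hence $f(3)\ne0$, so $3w=0$ or
$\ell=\fr16$. If $P$ is equilateral, then $3w=0$ would make $X$ a translate of
$Y$, so we have Type~$\ty C$. Assume from now on that $P$ is not equilateral.

Let $e_1,e_2,e_3$ be the elementary symmetric functions of the numbers
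$e^{2\pi ix}$, $x\in P$. They satisfy $e_2=e_3\overline{e_1}$, so $e_1\neq0$
because $P$ is not equilateral. If $f(2)=0$, then $e_1$ and $e_2$ are real,
hence so is $e_3$, and $P=-P$. Therefore $f(2)\ne0$, so $w=\fr12$ or
$\ell=\fr14$. Together these conditions leave
\[
(w,\ell)=(\fr12,\fr16)\qquad\text{or}\qquad(w,\ell)=(\pm\fr13,\fr14).
\]
In both cases $f(5)=0$ by~\eqref{fj}. So the $s_i$ are the three roots of an
equation $4s^3-3s=\text{const}$, that is, the sines of the vertices of an
equilateral triangle. Thus $P$ arises from an equilateral triangle by applying
$x\mapsto\fr12-x$ to some vertices. After reflecting the whole triangle if
necessary, exactly one vertex is changed. Hence, for some $b$,
\[
P=\{-b,\ b\pm\fr16\},\qquad
f(j)=\bigl(2\cos\fr{\pi j}{3}-1\bigr)\sin2\pi jb .
\]

If $(w,\ell)=(\pm\fr13,\fr14)$, then $f(4)=0\ne f(2)$. Modulo $\fr12$ we get
$b\equiv\pm\fr18$ and $k\equiv\pm\fr16$. One of the points $k\pm\fr18$ of $X$
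is then equal or antipodal to one of the points $b\pm\fr16$, a contradiction.

So $(w,\ell)=(\fr12,\fr16)$, and the two sets are $D(b)$ and $-D(-b)$.
By~\eqref{sym} we may take $0\le b\le\fr14$. The values $0,\fr1{12},\fr16$ give
a repeated point, and $\fr14$ makes $P$ equilateral. This is Type~$\ty D$.
\end{proof}

\subsection*{Cuts}

\begin{lemma}\label{lem:cut}
Suppose $X,Y$ admits a cut but no slide. Then, up to congruence, the cut is
\begin{equation}\label{twist}
P=\{\alpha,\alpha+u,\alpha-v\},\quad Q=\{0,u-v\},\qquad
P'=\{\beta,\beta+u,\beta+v\},\quad Q'=\{0,u+v\}.
\end{equation}
If some subgroup $H$ contains $u$ and $v$ but not $2\alpha$, then $X,Y$ is of
Type~$\ty B$.
\end{lemma}

\begin{proof}
If $|Q|=1$, take $Q=Q'=\{0\}$. Then $P'$ comes from $P$ by changing signs.
Replacing $Y$ by $-Y$ if necessary, we change at most two signs. Negating a set
of one or two points merely translates it, so this is a slide.

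Hence $|Q|=2$. The three sides of $P$ and the length of $Q$ agree, as a
multiset, with those of $P'$ and $Q'$. If $Q\cong Q'$, then $P\cong P'$ and we
have a slide. Otherwise $P$ and $P'$ share two sides $u,v$, and their third
sides are the lengths of $Q'$ and $Q$, respectively. These differ, so they are
$u+v$ and $u-v$ for a suitable sign of $v$. This gives~\eqref{twist}.

Put $K=\{0,\pm u,\pm v\}$. None of $u,v,u\pm v$ is $0$ or $\fr12$, so $K$ has
five elements. The distances across the cut are
\begin{equation}\label{cross}
\alpha+K,\ \ \alpha-u+v\quad\text{in }X,\qquad\qquad
\beta+K,\ \ \beta-u-v\quad\text{in }Y.
\end{equation}
The form~\eqref{twist} is preserved by the three substitutions
\begin{equation}\label{subs}
(u,v,\alpha)\mapsto(v,u,-\alpha),\qquad
(u,v,\beta)\mapsto(-v,-u,-\beta),\qquad
(v,\alpha,\beta)\mapsto(-v,\beta,\alpha),
\end{equation}
which reflect $X$, reflect $Y$, and interchange $X$ with $Y$, respectively.

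Now let $H$ be as stated. By~\eqref{cross} we have
$\beta\equiv\pm\alpha\pmod H$, and by~\eqref{subs} we may assume
$\beta\equiv\alpha$. Since $\alpha\not\equiv-\alpha$, the two lists
in~\eqref{cross} agree with their signs as written. With $s=\alpha-\beta$, this
says
\[
(g^s-1)K=g^{-u-v}-g^{s-u+v}.
\]
Applying $*$ and multiplying by $-g^s$ fixes the left side and turns the right
side into $g^{u-v}-g^{s+u+v}$. As $2u\neq0$, both sides must vanish. So
$s=-2v\ne0$ and $K$ is $s$-periodic, which forces $K=\T_5$. Thus $u=\pm2v$, and
by~\eqref{subs} we may assume $u=-2v$. For $t=2v-\alpha$ we find
$X=B_v(t)+\alpha-v$ and $Y=B_{2v}(t)+\alpha$. Since $0$ and $\fr12$ are not
distances, $t\notin\T_{10}$, and this is Type~$\ty B$.
\end{proof}

\section{Reduction modulo a divisor of $n$}
\label{sec:reduction}

Let $X,Y$ be a strict pair, and let $\T_n$ be the group generated by their
differences. We translate both sets into $\T_n$.

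The \emph{fibers} of $X$ modulo a subgroup $H$ are its nonempty intersections
with the cosets of $H$. The seven partitions of $5$ give $10,6,4,3,2,1,0$
distances inside $H$. These numbers are distinct, so the fibers of $X$ and of
$Y$ have the same sizes. In particular:
\begin{equation}\label{two}
\text{if $X$ has exactly two fibers, then the fibers of $X$ and $Y$ form a cut.}
\end{equation}
If that cut has the form~\eqref{twist}, then $u,v\in H$ and
$\alpha,\beta\notin H$.

\subsection*{Five points in a prime field}

\begin{lemma}\label{lem:waring}
Let $p\ge7$ be prime. A multiset of five elements of $\F_p$ is determined up to
congruence by its multiset of differences.
\end{lemma}

\begin{proof}
Let $e_k$ and $\pi_k$ be the elementary symmetric functions and the power sums
of $x_1,\dots,x_5$, and translate so that $e_1=0$. The differences determine
\[
S_k=\sum_{i,j}(x_i-x_j)^k=\sum_{r=0}^k(-1)^r\binom kr\pi_r\pi_{k-r},
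\]
which is an integer polynomial of weight $k$ in $e_2,\dots,e_5$. We have
$S_2=-20e_2$ and $S_4=44e_2^2-40e_4$, so $e_2$ and $e_4$ are determined. Modulo
the ideal $(e_2,e_4)$, Newton's identities give $\pi_1,\pi_2,\pi_4,\pi_7\equiv0$
and
\[
\pi_3\equiv3e_3,\quad \pi_5\equiv5e_5,\quad \pi_6\equiv3e_3^2,\quad
\pi_8\equiv8e_3e_5,\quad \pi_{10}\equiv5e_5^2.
\]
Therefore
\begin{align*}
S_6&\equiv10\pi_6-20\pi_3^2\equiv-150\,e_3^2,\\
S_8&\equiv10\pi_8-112\pi_3\pi_5\equiv-1600\,e_3e_5,\\
S_{10}&\equiv10\pi_{10}-252\pi_5^2\equiv-6250\,e_5^2.
\end{align*}
The three coefficients are units in $\F_p$. By weight, the omitted terms are
polynomials in $e_2,e_4$ and the monomials on the preceding lines. So $e_3^2$,
$e_3e_5$, $e_5^2$ are determined in turn. This determines $(e_3,e_5)$ up to a
common sign, and hence the multiset up to negation.
\end{proof}

\subsection*{Odd order}

\begin{lemma}\label{lem:odd}
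If $n$ is odd, then $X,Y$ is of Type~$\ty B$.
\end{lemma}

\begin{proof}
Neither $\fr12$ nor $\fr16$ is a distance, so by Lemma~\ref{lem:slide} there is
no slide. Choose a prime $p\mid n$, taking $p\neq5$ unless $n$ is a power of
$5$. Let $x\mapsto\bar x$ be a surjection $\T_n\to\F_p$. By changing it and
translating, we can apply any affine map to the residues. Since $X\ne Y$ we
have $n>5$, and so
\begin{equation}\label{five}
\text{if $p=5$ and $\bar x\ne0$, then $5x\ne0$.}
\end{equation}

The set $X$ has at least two fibers modulo the kernel. If it has exactly two,
then \eqref{two} and Lemma~\ref{lem:cut} give Type~$\ty B$. We assume that it
has at least three and derive a contradiction. For $d\in\F_p$, let $\Delta_d$
be the multiset of differences of distinct points that have residue $d$, and
let $\sigma_d$ be its sum. Both are the same for $X$ and $Y$.

\smallskip
\textbf{Step 1: $p=3$.}
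The fiber sizes are $3,1,1$ or $2,2,1$. Translate each set so that the fiber
whose size is not repeated lies over $0$. Let $a$ and $b$ be the averages of
the fibers over $1$ and $2$. Then $\sigma_1=2(a-b)$ in the first case and
$\sigma_1=2(b-a)$ in the second, so $a-b$ is the same for $X$ and $Y$. Also
$\Delta_0$ determines the triangle in the first case, and the lengths of the
two pairs in the second. Either way we have a slide. So $p\ge5$.

\smallskip
\textbf{Step 2: the multisets $\bar X$ and $\bar Y$ are congruent.}
For $p\ge7$ this is Lemma~\ref{lem:waring}. For $p=5$ it is trivial if there
are five fibers. Otherwise each multiset is an affine image of one of the
following, shown with its numbers of distances $\pm1$ and $\pm2$:
\[
\begin{array}{ccccc}
\{0,0,0,1,-1\}&\{0,0,0,1,2\}&\{0,0,1,1,2\}&\{0,0,1,2,3\}&\{0,1,1,-1,-1\}\\
(6,1)&(4,3)&(6,2)&(4,5)&(4,4)
\end{array}
\]
Multiplication by $\pm2$ interchanges the two numbers. So the only possible
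failure is $\bar X=\{0,\pm1,\pm1\}$ and $\bar Y=\{0,\pm2,\pm2\}$. In that case
let $c$ be the average of the fiber of $X$ over $1$ minus the average of its
fiber over $-1$. Define $c'$ in the same way from the fibers of $Y$ over
$\pm2$. Then $\sigma_1=2c=-4c'$ and $\sigma_2=4c=2c'$. Hence $5c=0$,
contradicting~\eqref{five}.

We may now assume $\bar X=\bar Y$, and write $X=\{x_i\}$ and $Y=\{x_i+z_i\}$
with $\bar z_i=0$. Since there is no slide,
\begin{equation}\label{three}
\text{the $z_i$ take at least three values.}
\end{equation}
Comparing the sums $\sigma_d$ gives, for each $d\ne0$, the relation
\begin{equation}
\sum_{\bar x_i-\bar x_j=d}(z_i-z_j)=0.\tag{$R_d$}
\end{equation}

\smallskip
\textbf{Step 3: three fibers.}
Call a division of the fibers into two groups \emph{separated} if no difference
between the groups has the same residue as a difference within a group. Such a
division is a cut, so it has the form~\eqref{twist}. The lengths of $Q$ and
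$Q'$ have the same residue up to sign, so $\bar u=0$ or $\bar v=0$. Then $P$
and $Q$ have one fiber each or two fibers each. Consequently
\begin{equation}\label{sep}
\text{with three or five fibers, no division is separated.}
\end{equation}
But a triangle in $\F_p$ with $p\ge5$ is not equilateral, so one of its sides
differs from both others. Separating off the opposite vertex rules out three
fibers.

In the remaining steps we index $x_i$ and $z_i$ by residues. With four fibers,
$\Delta_0$ shows that the double fibers of $X$ and $Y$ have the same length, so
we can label their points to have a common value of~$z$.

\smallskip
\textbf{Step 4: four fibers, $p=5$.}
Take $\bar X=\{0,0,1,2,3\}$, with double fiber $\{x_0,x_0'\}$, and translate
$Y$ so that $z_0=0$. The relations $(R_1)$ and $(R_2)$ give
$(z_1,z_2,z_3)=(z,0,-z)$, where $z\ne0$. Put $h=x_3-x_1$ and
\[
U=\{x_1-x_0,\ x_1-x_0'\},\quad V=\{x_2-x_1,\ x_3-x_2\},\quad
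W=\{x_0-x_3,\ x_0'-x_3\}.
\]
Comparing $\Delta_1$ and $\Delta_2$ for the two sets gives
\[
(g^z-1)(U-g^{-z}V)=0,\qquad (g^z-1)(W-g^{h-z}-g^{h-2z})=0.
\]
Since $z$ has order at least $5$, both second factors vanish. Thus the elements
of $U$ and $W$ add up to $(h-2z)+(2h-3z)$. By definition they add up to $-2h$.
So $5(h-z)=0$, contradicting~\eqref{five}.

\smallskip
\textbf{Step 5: four fibers, $p\ge7$.}
Call a pair of residues of $X$ \emph{lonely} if no other pair has the same
distance. By $(R_d)$ a lonely pair has equal values of $z$, so
by~\eqref{three} there is at most one. If the residues contained no three-term
progression, then either all pairs would be lonely, or they would form a
parallelogram with two lonely diagonals. So we may take them to be $0,1,2,r$.
The three pairs containing $r$ are lonely unless
$r\in\{-2,-1,3,4,\fr12,\fr32\}$. Up to an affine map, two sets remain.

For $\{0,1,2,3\}$, the lonely pair gives $z_0=z_3$. By symmetry the double
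fiber is over $0$ or $1$, and $(R_1)$ gives $z_1=z_0$ or $z_2=z_0$,
respectively.

For $\{0,1,2,4\}$, the pairs at distances $3$ and $4$ are lonely unless $p=7$.
Then multiplication by $2$ permutes $1,2,4$ cyclically, so we may assume that
the double fiber is over $0$ or $1$. In the first case $(R_1),(R_2),(R_4)$ read
$z_1+z_2=z_2+z_4=z_4+z_1=2z_0$, so $z_1=z_2=z_4$. In the second case $(R_1)$
and $(R_2)$ give $z_0=z_2=z_4$. Every case contradicts~\eqref{three}.

\smallskip
\textbf{Step 6: five fibers, $p=5$.}
The steps $\delta_i=x_{i+1}-x_i$, $i\in\F_5$, have sum zero and make up
$\Delta_1$. Their consecutive sums $\delta_i+\delta_{i+1}$ make up $\Delta_2$.
So the steps of $Y$ are a rearrangement of those of $X$. There are twelve
cyclic arrangements up to reversal. If the steps of $X$ are suitably labeled
$abcde$ in cyclic order, those of $Y$ are $abcde$, $bacde$, $cabde$, or
$acebd$. The first gives $X\cong Y$. The second, an exchange of adjacent steps,
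is a one-point slide.

For $cabde$, comparing $\Delta_2$ shows that $b+c$ is one of $c+a$, $b+d$,
$e+c$. So $a=b$, $c=d$, or $b=e$. Exchanging the two equal letters gives
$cbade$, $dabce$, or $caedb$. Up to rotation and reversal these are $abced$,
$abced$, and $acbde$, each an exchange of adjacent steps.

For $acebd$, if two steps are equal, then exchanging them leads to an earlier
case. Otherwise $\delta_i+\delta_{i+1}$ must equal a sum
$\delta_j+\delta_{j+2}$ having no index in common with it, and the only one is
$\delta_{i+2}+\delta_{i+4}$. As the steps have sum zero, this says that
$\delta_j=-2\tau_j$ for all $j$, where $\tau_j=\delta_{j+2}+\delta_{j+3}$.
Adding these equations for $j+2$ and $j+3$ gives $\tau_j=-2(\delta_j-\tau_j)$.
So $\tau_j=2\delta_j$ and $5\delta_j=0$, contradicting~\eqref{five}.

\smallskip
\textbf{Step 7: five fibers, $p=7$.}
The complement of $\bar X$ is a pair, so we may take $\bar X=\{0,1,2,3,4\}$.
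Put $s=x_4-x_0$. Then $s=\sigma_1$ and
$\Delta_3=\{-s,\ s-(x_1-x_0),\ s-(x_4-x_3)\}$. These data determine
$\{x_0,x_1,x_3,x_4\}$ up to congruence, so we have a slide.

\smallskip
\textbf{Step 8: five fibers, $p\ge11$.}
Suppose first that $\bar X$ contains no parallelogram, that is, no four
distinct points with $a+b=c+d$. Then each distance of $\bar X$ occurs once, or
twice as the two halves of a three-term progression. By $(R_d)$, every pair
with $z_i\ne z_j$ is half of a progression whose ends have equal values of $z$.
The ends determine the progression, so there are at most twice as many unequal
pairs as equal pairs. Hence at least four of the ten pairs are equal, which
contradicts~\eqref{three}.

So $\bar X$ consists of a parallelogram and a fifth point. By~\eqref{sep}, the
fifth point has the form $a+b-c$ for vertices $a,b,c$, not necessarily
distinct. Any such point outside the parallelogram can also be written as
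$2a'-c'$ for two vertices $a',c'$. According as these are adjacent or opposite,
we may take
\[
\bar X=\{0,1,2\}\cup\{r,r+1\}\qquad\text{or}\qquad
\bar X=\{-1,1,3\}\cup\{\pm r\}.
\]
Apply~\eqref{sep} to the displayed divisions. In the first, one of
$r-2,r-1,r,r+1$ is $\pm1$ or $\pm2$. Up to the reflection $x\mapsto2-x$, this
leaves $r=3$ or $4$. In the second, one of $r\pm1$, $r\pm3$ is $\pm2$, $\pm4$,
or $\pm2r$. Up to sign, this leaves $r=5$, $7$, or $\fr13$. These five sets are
affine images of
\[
\{0,1,2,3,4\},\quad\{0,1,2,4,5\},\quad\{0,2,3,4,5\},\quad
\{0,3,4,5,7\},\quad\{0,1,2,3,6\}.
\]
Divide each into its even and its odd integers. This division is separated
unless $p$ divides the sum or difference of an odd and an even distance. That
requires $p=11$ and one of the last two sets, and these are affinely equivalent
since $7=-\fr13$ in $\F_{11}$. Finally, for $\{0,1,2,3,6\}\subset\F_{11}$ the
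relations $(R_1),(R_3),(R_4)$ give $z_3=z_0=z_6=z_2$,
contradicting~\eqref{three}.
\end{proof}

\subsection*{Arbitrary order}

\begin{prop}\label{prop:all}
Every strict pair is of one of the Types $\ty A$--$\ty G$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:anti}, \ref{lem:slide}, and~\ref{lem:odd}, we may assume
that there is no antipodal pair, that there is no slide, and that $n$ is even.

\textbf{The case $n\equiv2\pmod4$.}
The sets $2X$ and $2Y$ are homometric, have five points each, and lie in a
group of odd order. If they were congruent, we could arrange that $2X=2Y$. Then
$Y$ would come from $X$ by moving some points through $\fr12$, which gives a
slide. So $2X,2Y$ is of Type~$\ty B$ by Lemma~\ref{lem:odd}, and $X$ has
exactly two fibers modulo $\T_{10}$. As $\T_n/\T_{10}$ has odd order,
\eqref{two} and Lemma~\ref{lem:cut} give Type~$\ty B$.

\textbf{The case $4\mid n$.}
Identify $\T_n$ with $\Z_n$ in order to speak of residues modulo $4$.
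By~\eqref{two}, parity gives a cut. It has the form~\eqref{twist}, with $u,v$
even and $\alpha,\beta$ odd. By~\eqref{subs} we may assume
$\alpha\equiv\beta\equiv1\pmod4$. Give each distance in~\eqref{cross} the sign
that makes it $1$ modulo $4$. The two lists must then agree exactly.

If $u\equiv v\equiv0$, then Lemma~\ref{lem:cut} gives Type~$\ty B$. If
$u\not\equiv v$, then the two lists have sums $u-v$ and $u+v$, so $2v=0$, which
is impossible. There remains $u\equiv v\equiv2$, where the lists are
\begin{equation}\label{signed}
\alpha,\ \ \alpha-u+v,\ \ -\alpha\pm u,\ \ -\alpha\pm v
\qquad\text{and}\qquad
\beta,\ \ \beta-u-v,\ \ -\beta\pm u,\ \ -\beta\pm v.
\end{equation}
Their sums give $2(\alpha-\beta-v)=0$. Since $\alpha-\beta-v\equiv2\pmod4$,
this element has order $2$, and $n\equiv4\pmod8$. So $\T_n$ is the direct sum
of $\T_4$ and a group of odd order. The $\T_4$-components of $u$ and $v$ are
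$\fr12$. Those of $\alpha$ and $\beta$ have a common value $q=\pm\fr14$.

From now on let $u,v,\alpha,\beta$ denote the components of odd order. Then
$\beta=\alpha-v$. Also $u,v,u\pm v\ne0$, since neither $0$ nor $\fr12$ is a
distance. With $\gamma=2\alpha-v$, the equality of the lists~\eqref{signed}
factors as
\[
(1-g^v)\,\Phi=0,\qquad
\Phi=g^u+g^{-u}+g^v+g^{-v}-g^\gamma-g^{\gamma-u}(g^{-v}+1+g^v).
\]
The set $L=\{\pm u,\pm v\}$ contains no coset of $\langle v\rangle$, because
such a coset has at least three points and, as $0\notin L$, would have to avoid
$\pm v$. So the $v$-periodic element $\Phi$ is nowhere positive. Its
coefficients have sum zero, so $\Phi=0$.

Thus $\gamma\in L$, and $L$ contains a three-term progression with difference
$v$. Its middle term is $\pm u$, since $0\notin L$. Hence $u+v\in\{-u,-v\}$ and
$u-v\in\{-u,v\}$. As $v$ has odd order, the only possibilities are $u=\pm2v$
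with $5v=0$. By~\eqref{subs} we may assume $u=2v$. Adding the exponents in
$\Phi=0$ gives $4\gamma=3u$, so $\gamma=-v$ and $\alpha=0$. Put $c=v$ and
restore the $\T_4$-components in~\eqref{twist}:
\[
X=\{0,\,c,\,q,\,2c-q,\,-c-q\},\qquad -Y=\{0,\,2c,\,q,\,c-q,\,q-c\}.
\]
Negating both sets and $c$ if necessary, we have $q=\fr14$. This is
Type~$\ty G$.
\end{proof}

\section{Classification and enumeration in $\Z_n$}
\label{sec:main}

\begin{thm}\label{thm:main}
Let $n$ be a positive integer, and identify $\Z_n$ with $\T_n$. The nontrivial
homometry classes of 5-element subsets of $\Z_n$ are exactly the entries of
Table~\ref{tab} for which $N\mid n$ and the parameters $t,u$, where present,
lie in $\T_n$. Distinct entries give distinct classes. In particular, each
class has exactly one of the Types $\ty A$--$\ty G$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:all}, any two distinct homometric bracelets lie in a
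common entry. By Lemma~\ref{lem:table}, the entries are homometric and pairwise
disjoint. So they are precisely the nontrivial homometry classes in $\T$.

A congruence between two subsets of $\T_n$ preserves $\T_n$, and a bracelet has
a representative in $\T_n$ exactly when its distances lie in $\T_n$.
By~\eqref{lists} and the distances of Type~$\ty G$, this is the stated
condition.
\end{proof}

This is \cite[Thm.~4.1]{EJ}, with $m=n/N$, $i=nt$, $j=nu$, and with $c=i/5$ in
Type~$\ty G$. The representatives listed there, divided by $n$, are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll@{\qquad}ll}
\ty A:& t+A_u(-t),\ \ \fr12+t-A_u(t); &
\ty E:& t+A_{1/6}(-t),\ \ A_{1/6}(t),\ \ A_{1/6}(\fr16-t);\\
\ty B:& \fr15+B_{1/5}(t),\ \ \fr35+B_{2/5}(t); &
\ty F:& F(t),\ \ t+F(-t);\\
\ty C:& C(t+\fr16)\cong C(-t),\ \ C(t+\fr13)\cong C(t); &
\ty G:& G_c,\ \ G'_c.\\
\ty D:& \fr16+D(t),\ \ \fr16-D(-t); &&
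\end{array}
\]

\begin{thm}\label{thm:gf}
The number $h_n$ of classes in Theorem~\ref{thm:main} satisfies
\[
\sum_{n\ge1}h_nx^n=
\frac{2x^{10}}{(1-x^2)(1-x^4)^2}
+\frac{x^{10}+4x^{15}}{(1-x^5)(1-x^{10})}
+\frac{x^{12}+x^{18}}{(1-x^6)(1-x^{12})}
+\frac{4x^{16}}{(1-x^8)^2}
+\frac{4x^{20}}{1-x^{20}}.
\]
If $n=6m$, then $\lfloor(m-1)/2\rfloor$ of these classes are triples. All other
classes are pairs.
\end{thm}

\begin{proof}
For $n=4r+2$ or $4r+4$, there are $r(r-1)$ ordered pairs $(t,u)$ of distinct
points of $\T_n$ in $(0,\fr14)$. Type~$\ty A$ omits those with $u=\fr16$ and
$t\notin\T_{12}$, and these values of $t$ are exactly the parameters of
Type~$\ty D$. So the two types together contribute
$(x^2+x^4)\sum_r r(r-1)x^{4r}$, which is the first term.

Type~$\ty B$ has $5r-4$ entries for $n=10r$ and $5r$ entries for $n=10r+5$. It
contributes $(x^{10}+5x^{15}+4x^{20})/(1-x^{10})^2$, which is the second term.

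For $n=6m$, Types $\ty C$ and $\ty E$ have $\lfloor m/2\rfloor$ and
$\lfloor(m-1)/2\rfloor$ entries, or $m-1$ in all. They contribute
$x^{12}/(1-x^6)^2$, which is the third term.

Finally, Type~$\ty F$ has $4(m-1)$ entries for $n=8m$, and Type~$\ty G$ has
four entries whenever $20\mid n$.
\end{proof}

\section{An open problem}
\label{sec:open}

For four points, the coefficient $-150$ in Lemma~\ref{lem:waring} becomes
$-156=-12\cdot13$, in agreement with the exceptional pair in $\Z_{13}$ listed
in~\cite{Ros}. For six points the lemma fails for all large $p$, since
noncongruent homometric 6-element sets already exist in $\Z$.

\begin{prob}
Determine the primes $p$ for which $\F_p$ contains a homometric pair of
6-element multisets that is not the reduction of a homometric pair in $\Z$.
\end{prob}

\end{document}
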